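\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ep}{\epsilon}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\calp}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[The embedding problem for totally disconnected groups]{On the embedding problem for totally disconnected groups: drift and rigidity of convolution roots}
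\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedding problem asks whether an infinitely divisible probability measure on a locally compact group lies, up to translation, on a continuous convolution semigroup. We prove that this is so for every $p$-adic Lie group, for linear groups over all non-archimedean local fields and rings of finite adeles, and for closed automorphism groups of trees, buildings and other CAT(0) complexes of bounded geometry. For linear groups in positive characteristic, no translation is needed. The main tool, valid in any totally disconnected group, is that the powers of a convolution root are centred uniformly by the powers of a single point of its support.

We also show that the answer is negative for totally disconnected groups in general, and in particular for Neretin's simple group.
\end{abstract}

\maketitle
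\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic theorem of probability theory says that every infinitely divisible law on the real line is the law at time $1$ of a L\'evy process. Both notions make sense on any locally compact group, and the \emph{embedding problem} asks how far the theorem extends. It has been studied since the work of B\"oge \cite{Boge} and Parthasarathy \cite{ParthEmb} in the 1960s; see \cite[Chapter III]{Heyer} and \cite{McCsurvey} for surveys. The difficulty is that the convolution roots of a measure need not be compatible with one another, and may leave every compact set. The goal of this paper is to control such roots on totally disconnected groups, without assuming that the group is linear.

\subsection{The embedding problem}
Let $G$ be a locally compact group and $\calp(G)$ its semigroup of probability measures, with the weak topology. We write convolution as a product and identify $g\in G$ with its Dirac measure. A measure $\mu\in\calp(G)$ is \emph{infinitely divisible} if it has an $n$-th root in $\calp(G)$ for every $n\geq1$. A \emph{continuous convolution semigroup} is a continuous family $(\mu_t)_{t\geq0}$ in $\calp(G)$ with $\mu_s\mu_t=\mu_{s+t}$; the idempotent $\mu_0$ need not be a Dirac measure. We call $\mu$ \emph{embeddable} if $\mu=\mu_1$ for such a family.

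On disconnected groups one has to allow a translation: the Dirac measure at $1\in\qq_p$ is infinitely divisible but not embeddable. We say that $\mu$ is \emph{shift-embeddable} if there are $g\in G$ and a continuous convolution semigroup such that
\[
\mu=g\mu_1\qquad\text{and}\qquad g\mu_t=\mu_tg\quad\text{for all }t\geq0.
\]

The classical results of B\"oge and Siebert \cite{Siebert} require the roots of $\mu$ and their powers to be relatively compact. Beyond that setting, progress has rested mainly on linear representations. It was conjectured that every infinitely divisible measure on a connected Lie group is embeddable, and Dani and McCrudden \cite{DM92} proved this for linear Lie groups; see \cite{DGS} for further cases. On the totally disconnected side, Shah \cite{Shah91} and McCrudden--Walker \cite{MW} obtained embedding up to translation for linear $p$-adic groups, and discrete linear groups are treated in \cite{DM96,Shah01}. For general totally disconnected groups, Shah \cite{Shah01} gave a criterion for the powers of the roots to be relatively compact, in which case a translate of $\mu$ is embeddable.

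\subsection{Main results}
Throughout, a \emph{t.d.l.c.\ group} is a second countable, totally disconnected, locally compact group. We consider three types of such groups:
\begin{enumerate}
\item[(a)] $p$-adic Lie groups, for any prime $p$;
\item[(b)] the groups $\GL_d(R)$, where $R$ is a non-archimedean local field or the ring of finite adeles of a global field, in any characteristic;
\item[(c)] the groups $\Aut(X)$ of simplicial isometries of $X$, where $X$ is a piecewise Euclidean or piecewise hyperbolic CAT(0) simplicial complex with bounded vertex degrees and finitely many isometry types of simplices.
\end{enumerate}
No linearity is assumed in (a), which includes metaplectic groups and amalgams of $p$-adic groups along compact open subgroups. After subdivision, (c) covers trees and CAT(0) cube complexes of bounded degree, as well as buildings of finite rank and bounded thickness \cite{Davis}. The geometric completions of Kac--Moody groups over finite fields are thus closed subgroups of groups of type (c).

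\begin{Thm}\label{Thm: main}
Let $G$ be a closed subgroup of a finite product of groups of types {\rm(a)}, {\rm(b)} and {\rm(c)}. Then every infinitely divisible probability measure on $G$ is shift-embeddable.

If only types {\rm(a)} and {\rm(b)} occur, then every weak limit of a sequence $\nu_k^{n_k}$ with $\nu_k\in\calp(G)$ and $n_k\to\infty$ is shift-embeddable.
\end{Thm}

In positive characteristic we can remove the translation. This gives the analogue of the theorem of Dani and McCrudden.

\begin{Thm}\label{Thm: char p}
Let $R$ be a local field of positive characteristic or the adele ring of a global function field, and let $G$ be a closed subgroup of $\GL_d(R)$. Then every infinitely divisible probability measure on $G$ is embeddable.
\end{Thm}

Some restriction on $G$ is necessary in Theorem \ref{Thm: main}.

\begin{Thm}\label{Thm: counter}
Let $G$ be either the metabelian group $(\zz/3\zz)^{\qq/\zz}\rtimes\qq/\zz$ or Neretin's group of almost automorphisms of the $4$-regular tree. There is an infinitely divisible $\mu\in\calp(G)$ of compact support such that $g\mu h$ is not embeddable for any $g,h\in G$.
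\end{Thm}

Neretin's group is simple \cite{Kapoudjian} and compactly presented \cite{LeBoudec}. To our knowledge, the embedding problem had not been settled for general $p$-adic Lie groups, for linear groups in positive characteristic or over adeles, for groups of type (c), or for the class of all t.d.l.c.\ groups.

\subsection{The drift of a convolution root}
Suppose that $\nu^n=\mu$. It is classical that the factors $\nu^j$ of $\mu$ can be translated into a compact set of measures depending only on $\mu$ \cite[Chapter III]{ParthBook}. This gives no relation between the translations used for different $j$. In Theorem \ref{Thm: drift} we show that, on any t.d.l.c.\ group, there is a single point $x\in\supp\nu$ such that all the measures
\[
x^{-j}\nu^j,\qquad 0\leq j\leq n,
\]
lie in a compact set depending only on $\mu$. We call $x$ a \emph{drift} of $\nu$. For the powers of one fixed measure, centring results go back to Csisz\'ar \cite{Csiszar}; see also \cite{JRW}. What we need, and prove, is uniformity in $\nu$ and $n$.

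\subsection{The proof of Theorem \ref{Thm: main}}
The measures $x^{-j}\nu^j$ satisfy the semigroup law only up to conjugation by powers of $x$. We show that this conjugation disappears in the limit when the exponents tend to $0$ in $\widehat{\zz}$, a property that we call \emph{rigidity}. Such exponents are still plentiful enough to approximate $tn$ for every $t>0$, and so they produce a semigroup $(\mu_t)$.

Rigidity has a different source for each type of group. In type (c) we take $n$ to be a large prime, so that $x$ is a limit of powers of $x^n$ and stays bounded. In types (a) and (b) the drift may be unbounded. For (b) we use the Cayley--Hamilton theorem on the matrix algebra. For (a), the adjoint representation describes conjugation by $x$ only on a neighbourhood of the identity that depends on $x$. We use Szemer\'edi's theorem to find a compact subgroup normalised by a bounded power of $x$, and then apply the theory of pro-$p$ groups of finite rank.

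\subsection{Outline}
Section \ref{Section: prelim} collects background. We construct the drift in Section \ref{Section: drift}, and show in Section \ref{Section: embedding} that rigidity implies shift-embeddability. In Section \ref{Section: rigidity}, we verify rigidity for the three types of groups and prove Theorem \ref{Thm: main}. Theorem \ref{Thm: char p} is proved in Section \ref{Section: char p}, and Theorem \ref{Thm: counter} in Section \ref{Section: counter}.

\section{Preliminaries}\label{Section: prelim}

Let $G$ be a t.d.l.c.\ group. Its compact open subgroups form a basis of neighbourhoods of $1$. A compact subgroup $H$ normalises arbitrarily small compact open subgroups $V$, and is then contained in the compact open subgroup $VH$.

\subsection{Measures}
We use the following standard facts; see \cite[Chapters II and III]{ParthBook} and \cite[Section 1.2]{Heyer}. The space $\calp(G)$ is metrisable, convolution is jointly continuous, and $\supp(\alpha\beta)$ is the closure of $\supp\alpha\cdot\supp\beta$. A subset of $\calp(G)$ is relatively compact if and only if it is tight. If two of the families $\{\alpha_i\}$, $\{\beta_i\}$, $\{\alpha_i\beta_i\}$ are tight, so is the third. The idempotents of $\calp(G)$ are the Haar probability measures $\omega_H$ of the compact subgroups $H$.

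\begin{Lem}\label{Lem: divisible}
Let $\call\subset\calp(G)$ be a compact set which is a divisible group under convolution. Then $\call=\{\omega_H\}$ for a compact subgroup $H$.
\end{Lem}
\begin{proof}
The identity of $\call$ is some $\omega_H$. Let $\sigma\in\call$ have inverse $\rho$, and choose $z$ with $z^{-1}\in\supp\rho$. From $\sigma\rho=\rho\sigma=\omega_H$ we get $\supp\sigma\subset Hz\cap zH$. Since $\sigma=\sigma\omega_H=\omega_H\sigma$, it follows that $\sigma=z\omega_H=\omega_Hz$. Thus $\sigma\mapsto zH$ is a continuous injective homomorphism from $\call$ to the totally disconnected group $N_G(H)/H$. Its image is profinite and divisible, hence trivial.
\end{proof}

\subsection{Periodic elements}
An element $x\in G$ is \emph{periodic} if $\overline{\langle x\rangle}$ is compact. Willis \cite{Willis} proved that the periodic elements form a closed subset of $G$.

\begin{Def}
A sequence $(i_k)$ of non-negative integers is \textbf{divisible} if it tends to $0$ in $\widehat\zz$, that is, if each positive integer divides $i_k$ for all large $k$.
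\end{Def}

\begin{Lem}\label{Lem: periodic}
Let $C\subset G$ be compact. The periodic elements of $C$ lie in a finite union of compact open subgroups. In particular, if the elements $x_k\in C$ are periodic and $(i_k)$ is divisible, then $x_k^{i_k}\to1$.
\end{Lem}
\begin{proof}
By Willis's theorem these elements form a compact set, and each lies in a compact open subgroup. If $K$ is such a subgroup and $V$ is an open normal subgroup of $K$, then $x^i\in V$ whenever $x\in K$ and $[K:V]$ divides $i$.
\end{proof}

\begin{Lem}\label{Lem: eigenvalues}
Let $F$ be a non-archimedean local field and $C\subset\GL_d(F)$ a compact set. There is $n_0$ such that, if $x^n\in C$ for some $n\geq n_0$, then the eigenvalues of $x\in\GL_d(F)$ are units and $x$ is periodic. If $C\subset\GL_d(\mathcal O_F)$, one may take $n_0=1$.
\end{Lem}
\begin{proof}
The eigenvalues of elements of $C$ have bounded valuations, which are zero if $C\subset\GL_d(\mathcal O_F)$. The valuations of the eigenvalues of $x$ lie in $\frac1{d!}\zz$, so they vanish for large $n$. The characteristic polynomial of $x$ then has integral coefficients and unit constant term. Hence every $x^l$, $l\in\zz$, lies in the $\mathcal O_F$-span of $1,x,\dots,x^{d-1}$.
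\end{proof}

\subsection{$p$-adic Lie groups}\label{Section: Lie facts}
Generators of profinite groups are always topological generators. A pro-$p$ group has rank at most $d$ if each closed subgroup has $d$ generators. We use three facts from \cite{DDMS}.
\begin{enumerate}
\item[(L1)] A $p$-adic Lie group of dimension $d$ has an open uniform pro-$p$ subgroup $U_0=\exp\fu$. Here $\fu$ is a lattice in the Lie algebra which is powerful, meaning that $[\fu,\fu]\subset p\fu$ (or $4\fu$ if $p=2$). The map $\exp:\fu\to U_0$ is a homeomorphism, the product is given by the Campbell--Hausdorff series, and $U_0$ has rank at most $d$. The Campbell--Hausdorff series makes every powerful Lie lattice into a group. See \cite[Theorems 3.8, 8.32, 9.8 and 9.10]{DDMS}.
\item[(L2)] A pro-$p$ group of rank at most $d$ has a powerful open characteristic subgroup whose index is bounded in terms of $p$ and $d$ \cite[Theorem 3.10]{DDMS}.
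\item[(L3)] Let $P$ be a powerful pro-$p$ group of rank at most $d$, generated by $u_1,\dots,u_r$. Then the characteristic subgroup $P^{p^m}$ is generated by the $u_i^{p^m}$ and has index at most $p^{md}$ \cite[Theorem 3.6]{DDMS}.
\end{enumerate}

\section{The drift of a convolution root}\label{Section: drift}

In this section, $G$ is an arbitrary t.d.l.c.\ group.

\begin{Thm}\label{Thm: drift}
For every tight set $\calk\subset\calp(G)$ there is a tight set $\calk'\subset\calp(G)$ with the following property. If $\nu\in\calp(G)$ and $\nu^n\in\calk$ for some $n\geq1$, then there is $x\in\supp\nu$ such that
\[
x^{-j}\nu^j\in\calk'\qquad\text{for all }0\leq j\leq n.
\]
\end{Thm}

We prove this by following the heaviest atoms of the random walk with step $\nu$ on a discrete coset space.

\subsection{The walk on a coset space}
Fix a compact open subgroup $U$, and set $Y=G/U$ with base point $o=U$. We give $Y$ a $G$-invariant metric with finite balls. To obtain one, exhaust $G$ by compact symmetric $U$-bi-invariant sets $U\subset Q_1\subset Q_2\subset\cdots$, and put $C_0=U$ and $C_i=Q_i^i$. Then $C_iC_j\subset C_{i+j}$, and we let the distance from $gU$ to $hU$ be the least $i$ with $g^{-1}h\in C_i$.

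Suppose that $\nu^n\in\calk$. All constants below depend only on $\calk$, $U$ and the metric. For $0\leq j\leq n$, let $v_j$ be the image of $\nu^j$ in $Y$, so that
\begin{equation}\label{eqn: average}
v_j=\int_G gv_i\,d\nu^{j-i}(g)\qquad(i\leq j).
\end{equation}
For $\ep>0$, tightness gives a finite set $Z(\ep)\subset Y$, depending only on $\calk$, with $v_n(Z(\ep))>1-\ep$. Let $T(\ep)$ be its diameter. By \eqref{eqn: average}, for each $j$ some translate $Z_j(\ep)$ of $Z(\ep)$ satisfies
\begin{equation}\label{eqn: Z}
v_j(Z_j(\ep))>1-\ep,\qquad\diam Z_j(\ep)=T(\ep).
\end{equation}
Note that $Z_j(\ep)$ contains every point of $v_j$-mass at least $\ep$.

\begin{Lem}\label{Lem: blocks}
There are constants $\gamma>0$ and $R\geq1$, a partition of $\{0,\dots,n\}$ into at most $R$ intervals, called \emph{blocks}, and non-empty finite sets $A_0=\{o\},A_1,\dots,A_n\subset Y$ such that:
\begin{enumerate}
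\item each point of $A_j$ has $v_j$-mass at least $\gamma$;
\item the sets $B_j=\{g\in G:gA_j\neq A_{j+1}\}$ satisfy $\sum_{i\leq j<i'}\nu(B_j)\leq\frac12$ for each block $[i,i']$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $p_1(j)\geq p_2(j)\geq\cdots$ be the masses of the points of $Y$ under $v_j$, followed by zeros if necessary. Put $s_k(j)=p_1(j)+\dots+p_k(j)$ and $s_0(j)=0$. Since $s_k(j)$ is the largest mass of a set of at most $k$ points, \eqref{eqn: average} shows that it is non-increasing in $j$.

By \eqref{eqn: Z} with $\ep=\frac12$, there is a constant $c>0$ with $p_1(j)\geq2c$ for all $j$. Fix an integer $K\geq1/c$ and put $\gamma=c/(2K)$. Since $p_{K+1}(j)\leq c$, for each $j$ there is $k\leq K$ such that
\begin{equation}\label{eqn: gap}
p_k(j)-p_{k+1}(j)\geq2\gamma.
\end{equation}
The function $S(j)=\sum_{k\leq K+1}s_k(j)$ is non-increasing, with values in $[0,K+1]$. Take the blocks to be the level sets of $\lfloor2S(j)/\gamma\rfloor$. There are at most $R=\lfloor2(K+1)/\gamma\rfloor+1$ of them. Along a block, each $s_k$ with $k\leq K+1$ decreases by at most $\gamma/2$.

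For a block $[i,i']$, choose $k\leq K$ satisfying \eqref{eqn: gap} at $j=i$. Since $p_k-p_{k+1}=2s_k-s_{k-1}-s_{k+1}$, we have $p_k(j)-p_{k+1}(j)\geq\gamma$ throughout the block. For $j$ in this block, let $A_j$ consist of the $k$ heaviest points of $v_j$. Then (1) holds, and $A_0=\{o\}$ because $v_0$ is the Dirac measure at $o$.

Every set of $k$ points other than $A_j$ has $v_j$-mass at most $s_k(j)-\gamma$. Hence, for $i\leq j<i'$,
\[
s_k(j+1)=\int_Gv_j(g^{-1}A_{j+1})\,d\nu(g)\leq s_k(j)-\gamma\,\nu(B_j).
\]
Summing over $j$ gives (2).
\end{proof}

There are fewer than $R$ steps between consecutive blocks, so
\begin{equation}\label{eqn: few jumps}
\sum_{0\leq j<n}\nu(B_j)\leq2R.
\end{equation}
Thus a typical step of the walk carries $A_j$ to $A_{j+1}$ for all but boundedly many $j$. We next bound the size of the exceptions.

\begin{Lem}\label{Lem: far}
There is a constant $T$ such that the sets $F_j=\{g\in G:\diam(gA_j\cup A_{j+1})>T\}$ satisfy $\sum_{0\leq j<n}\nu(F_j)\leq\frac14$.
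\end{Lem}
\begin{proof}
Put $\ep=\gamma/(16R)$ and $T=T(\ep)$. Then $A_j\subset Z_j(\ep)$ for all $j$, and so $F_j\subset B_j$. Call $[i,i']$ a \emph{segment} if it is a block, or if $i'=i+1$ and $i,i'$ lie in different blocks. There are at most $2R$ segments, and each pair $\{j,j+1\}$ lies in one of them. Fix a segment and put
\[
F=\{g\in G:\diam(gA_i\cup A_{i'})>T\}.
\]
We claim that
\begin{equation}\label{eqn: one jump}
\frac12\sum_{i\leq j<i'}\nu(F_j)\leq\nu^{i'-i}(F)\leq\frac\ep\gamma.
\end{equation}

Let $\xi_i,\dots,\xi_{i'-1}$ be independent with law $\nu$. Let $E_j$ be the event that $\xi_j\in F_j$ and $\xi_l\notin B_l$ for all $l\neq j$. These events are disjoint, because $F_j\subset B_j$. Moreover, $E_j$ has probability at least $\frac12\nu(F_j)$: for a block this follows from Lemma \ref{Lem: blocks}(2), and for a segment with one step it is clear. On $E_j$, the element $h=\xi_{i'-1}\cdots\xi_{j+1}$ satisfies
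\[
\xi_{i'-1}\cdots\xi_iA_i=h\xi_jA_j\qquad\text{and}\qquad A_{i'}=hA_{j+1}.
\]
Since $h$ is an isometry, $\xi_{i'-1}\cdots\xi_i\in F$. This proves the first inequality.

If $g\in F$, then $gA_i\not\subset Z_{i'}(\ep)$, so $gv_i$ gives mass at least $\gamma$ to the complement of $Z_{i'}(\ep)$. The second inequality now follows from \eqref{eqn: average} and \eqref{eqn: Z}. Summing \eqref{eqn: one jump} over the segments gives $\sum_j\nu(F_j)\leq4R\ep/\gamma=\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: drift}}
By \eqref{eqn: few jumps} and Markov's inequality, the elements lying in more than $4R$ of the sets $B_j$ form a set of $\nu$-measure at most $\frac12$. By Lemma \ref{Lem: far}, we may therefore choose $x\in\supp\nu$ lying in at most $4R$ of the $B_j$ and in none of the $F_j$.

The sets $x^{-j}A_j$ and $x^{-j-1}A_{j+1}$ are then equal for all but at most $4R$ values of $j$, and their union always has diameter at most $T$. Since $A_0=\{o\}$, every $x^{-j}A_j$ lies in the ball of radius $4RT$ about $o$. For $0<\delta\leq\gamma$ we have $A_j\subset Z_j(\delta)$. Hence $x^{-j}v_j$ gives mass greater than $1-\delta$ to the ball of radius $4RT+T(\delta)$ about $o$. The inverse image of this ball in $G$ is compact and does not depend on $\nu$, $n$ or $j$. This is the required tightness.\qed

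\section{Rigidity and embedding}\label{Section: embedding}

We continue to let $G$ be any t.d.l.c.\ group, and isolate the property of the drift that produces a semigroup.

\begin{Def}\label{Def: rigid}
A \textbf{root sequence} is a sequence $(x_k,n_k)$ with $x_k\in G$ and $n_k\to\infty$ such that $\{x_k^{n_k}\}$ is relatively compact. It is \textbf{rigid} if the following holds. Whenever $(\beta_k)$ is a sequence in $\calp(G)$ for which
\[
\{x_k^{-l}\beta_kx_k^l:k\geq1,\ 0\leq l\leq n_k\}
\]
is tight, we have
\begin{equation}\label{eqn: rigid}
\lim_{k\to\infty}\beta_k\{a\in G:x_k^{-i_k}ax_k^{i_k}\in aU\}=1
\end{equation}
for every divisible sequence $(i_k)$ and every compact open subgroup $U$.
\end{Def}

Suppose that $\nu_k^{n_k}\to\mu$ in $\calp(G)$ with $n_k\to\infty$. By Theorem \ref{Thm: drift}, there are $x_k\in\supp\nu_k$ such that $\{x_k^{-j}\nu_k^j:k\geq1,\ 0\leq j\leq n_k\}$ is tight. We call $(x_k)$ a \emph{sequence of drifts}. Put $y_k=x_k^{n_k}$. Both $\{\nu_k^{n_k}\}$ and $\{y_k^{-1}\nu_k^{n_k}\}$ are tight, so $\{y_k\}$ is relatively compact. Thus $(x_k,n_k)$ is a root sequence.

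\begin{Thm}\label{Thm: criterion}
If $(x_k,n_k)$ is rigid, then $\mu$ is shift-embeddable. If in addition $(n_k)$ is divisible, the translating element $g$ may be taken to be a limit point of $(x_k^{n_k})$.
\end{Thm}

The rest of the section proves this theorem. The study of the limit points at time $0$ in Lemma \ref{Lem: semigroup} adapts a standard device from the root compact case; compare \cite[Chapter III]{Heyer} and \cite{Shah01}.

\subsection{The limiting cocycle}
For integers $j,l\geq0$, put $\beta_k(j,l)=x_k^{-j-l}\nu_k^jx_k^l$. Then
\begin{equation}\label{eqn: cocycle}
\beta_k(i+j,l)=\beta_k(i,j+l)\beta_k(j,l),\qquad\beta_k(j,l+i)=x_k^{-i}\beta_k(j,l)x_k^i.
\end{equation}

\begin{Lem}\label{Lem: tight}
For each integer $N\geq1$, the set $\{\beta_k(j,l):k\geq1,\ j+l\leq Nn_k\}$ is tight.
\end{Lem}
\begin{proof}
For $l=0$, use induction on $N$ and the identity $\beta_k(j+n_k,0)=y_k^{-1}\beta_k(j,0)\nu_k^{n_k}$. The general case follows from $\beta_k(j+l,0)=\beta_k(j,l)\beta_k(l,0)$.
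\end{proof}

Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. For the rest of this section, $i,j,l,m,n,r$ denote sequences of non-negative integers that are $O(n_k)$, with $n=(n_k)$. We identify two sequences that agree for large $k$. By Lemma \ref{Lem: tight}, we may define
\[
\Phi(j,l)=\lim_{\mathcal U}\beta_k(j_k,l_k),\qquad\Phi(j)=\Phi(j,0),\qquad y=\lim_{\mathcal U}y_k.
\]
Passing to the limit in \eqref{eqn: cocycle} gives
\begin{equation}\label{eqn: limit cocycle}
\Phi(i+j,l)=\Phi(i,j+l)\Phi(j,l),\qquad\Phi(j,n)=y^{-1}\Phi(j)y,\qquad\Phi(n)=y^{-1}\mu.
\end{equation}
Lemma \ref{Lem: tight} also allows us to apply \eqref{eqn: rigid} to the measures $\beta_k(j_k,l_k)$. Each locally constant function of compact support is right invariant under some $U$, and these functions separate measures. Therefore
\begin{equation}\label{eqn: invariance}
\Phi(j,l+i)=\Phi(j,l)\qquad\text{whenever $i$ is divisible.}
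\end{equation}

\subsection{The semigroup}
Let $\Sigma$ be the additive semigroup of divisible sequences $j$ for which the limit $t(j)=\lim_kj_k/n_k$ exists. By \eqref{eqn: limit cocycle} and \eqref{eqn: invariance}, $\Phi:\Sigma\to\calp(G)$ is a homomorphism. If $j\in\Sigma$ and $q\geq1$ is an integer, then $j/q\in\Sigma$. If $i,j\in\Sigma$ and $t(i)<t(j)$, then $j-i\in\Sigma$.

Every real $t\geq0$ equals $t(j)$ for some $j\in\Sigma$. Indeed, let $(e_k)$ be a sequence of factorials tending to infinity so slowly that $e_k/n_k\to0$, and take
\begin{equation}\label{eqn: times}
j_k=e_k\lfloor tn_k/e_k\rfloor.
\end{equation}

\begin{Lem}\label{Lem: semigroup}
There is a continuous convolution semigroup $(\mu_t)$ such that $\Phi(j)=\mu_{t(j)}$ for all $j\in\Sigma$ with $t(j)>0$.
\end{Lem}
\begin{proof}
For $\ep>0$, let $\call_\ep$ be the closure of $\{\Phi(j):j\in\Sigma,\ 0<t(j)\leq\ep\}$. It is compact by Lemma \ref{Lem: tight}. All the measures in these sets commute, and $\call=\bigcap_\ep\call_\ep$ is a non-empty compact commutative semigroup. Its elements are the limits of measures $\Phi(i)$ with $t(i)>0$ tending to $0$.

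Let $\sigma\in\call$ and $t(j)>0$. In the identity $\Phi(j)=\Phi(i)\Phi(j-i)$, let $t(i)\to0$ and $\Phi(i)\to\sigma$. By compactness,
\begin{equation}\label{eqn: factor}
\Phi(j)\in\sigma\call_{t(j)}.
\end{equation}
Now let $t(j)\to0$ and $\Phi(j)\to\tau\in\call$. We obtain $\tau\in\sigma\call$ for all $\sigma,\tau\in\call$, so $\call$ is a group. Passing to the limit in $\Phi(j)=\Phi(j/q)^q$ shows that it is divisible. By Lemma \ref{Lem: divisible}, $\call=\{\omega_H\}$ for a compact subgroup $H$.

By \eqref{eqn: factor}, $\omega_H\Phi(j)=\Phi(j)$ when $t(j)>0$. If $i\in\Sigma$ and $t(i)=0$, then $\Phi(i)\call\subset\call$, so $\Phi(i)\omega_H=\omega_H$. Hence $\Phi(i+j)=\Phi(j)$ for such $i$ and $j$. If $t(j)=t(j')>0$, the termwise maximum of $j$ and $j'$ exceeds each of them by such an $i$, and so $\Phi(j)=\Phi(j')$. We thus obtain a convolution semigroup by setting $\mu_{t(j)}=\Phi(j)$ for $t(j)>0$ and $\mu_0=\omega_H$.

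Since $\call=\{\omega_H\}$, compactness gives $\mu_s\to\omega_H$ as $s\to0$. This implies right continuity at every $t$. For $t>0$, let $\rho$ be a limit point of the tight family $\mu_{t-s}$ as $s\downarrow0$. The identities $\mu_{t-s}\omega_H=\mu_{t-s}$ and $\mu_{t-s}\mu_s=\mu_t$ give $\rho=\rho\omega_H=\mu_t$. This proves left continuity.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: criterion}}
Using \eqref{eqn: times} with $t=1$, write $n=m+r$, where $m\in\Sigma$, $t(m)=1$ and $r_k/n_k\to0$. If $n$ is divisible, take instead $m=n$ and $r=0$. Put $\rho=\Phi(r)$. By \eqref{eqn: limit cocycle} and \eqref{eqn: invariance},
\begin{equation}\label{eqn: mu}
\mu=y\,\Phi(r,m)\Phi(m)=y\rho\,\mu_1.
\end{equation}
Let $t>0$ and choose $j\in\Sigma$ with $t(j)=t$. Then $\Phi(j,r)=\Phi(j,n)=y^{-1}\mu_ty$ and $\Phi(r,j)=\rho$. The two factorisations $\Phi(j+r)=\Phi(j,r)\Phi(r)=\Phi(r,j)\Phi(j)$ now give
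\begin{equation}\label{eqn: commute}
\mu_t\,y\rho=y\rho\,\mu_t.
\end{equation}
If $r=0$, then $\rho$ is the Dirac measure at $1$, and the theorem holds with $g=y$.

In general, put $\sigma_t=\Phi(j-r,r)$. By \eqref{eqn: limit cocycle},
\[
\mu_t=\Phi(j)=\sigma_t\rho,\qquad y^{-1}\mu_ty=\Phi(j,r)=\Phi(r,j)\sigma_t=\rho\sigma_t.
\]
By Lemma \ref{Lem: tight}, $\sigma_t$ has a limit point $\sigma$ as $t\to0$. It satisfies $\sigma\rho=\omega_H$ and $\rho\sigma=y^{-1}\omega_Hy$. Choose $s\in\supp\sigma$ and put $g=ys^{-1}$. The first identity shows that $y\rho$ is supported on $gH$, and the second that it is supported on $Hg$. Since $\mu_t$ is $H$-bi-invariant, we get $y\rho\,\mu_t=g\mu_t$ and $\mu_t\,y\rho=\mu_tg$. The theorem follows from \eqref{eqn: mu} and \eqref{eqn: commute}, the case $t=0$ following by continuity.\qed

\section{Rigidity of root sequences}\label{Section: rigidity}

In this section, we establish rigidity for each of the three types of groups and deduce Theorem \ref{Thm: main}.

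\subsection{Coprime roots and CAT(0) complexes}
In a procyclic group of order prime to $n$, every element is a limit of powers of its $n$-th power. This is the principle behind the topological Jordan decomposition (see \cite{Spice}), and it gives the simplest source of rigidity.

\begin{Lem}\label{Lem: coprime}
Let $(x_k,n_k)$ be a root sequence in a t.d.l.c.\ group. Suppose that, for large $k$, the group $\overline{\langle x_k\rangle}$ is compact and of order prime to $n_k$. Then $(x_k,n_k)$ is rigid.
\end{Lem}
\begin{proof}
For large $k$, Lemma \ref{Lem: periodic} places the elements $x_k^{n_k}$ in a finite union of compact open subgroups. Since $x_k\in\overline{\langle x_k^{n_k}\rangle}$, the $x_k$ lie in the same union. By the same lemma, $x_k^{i_k}\to1$ for every divisible $(i_k)$. For any compact set $C$, we therefore have $x_k^{-i_k}ax_k^{i_k}\in aU$ for all $a\in C$ once $k$ is large. As $\{\beta_k\}$ is tight, \eqref{eqn: rigid} follows.
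\end{proof}

\begin{Prop}\label{Prop: complexes}
In a group $\Aut(X)$ of type {\rm(c)}, every root sequence with all $n_k$ prime is rigid.
\end{Prop}
\begin{proof}
Let $\ell(x)$ be the translation length of $x\in\Aut(X)$, that is, the infimum of its displacement function. Bridson \cite{Bridson} proved that, for a complex with finitely many isometry types of cells, this infimum is attained and the set of its values is discrete. Since $X$ is CAT(0), we have $n_k\ell(x_k)=\ell(x_k^{n_k})$, which is bounded. Thus $\ell(x_k)=0$ for large $k$, and $x_k$ fixes a point of $X$.

Let $\Delta$ bound the vertex degrees. Then $x_k$ stabilises a simplex with at most $\Delta+1$ vertices, so $x_k^{(\Delta+1)!}$ fixes a vertex. The stabiliser of a vertex is compact. Its action on successive balls of the $1$-skeleton shows that its order involves only primes at most $\Delta$. Lemma \ref{Lem: coprime} therefore applies, as $n_k$ is a prime greater than $\Delta+1$ for large $k$.
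\end{proof}

\subsection{Linear groups}

\begin{Prop}\label{Prop: linear}
In a group $\GL_d(R)$ of type {\rm(b)}, every root sequence is rigid.
\end{Prop}
\begin{proof}
Let $R^\circ$ be the maximal compact subring of $R$, and put $D=d^2$. Let $P_k$ be the characteristic polynomial of $a\mapsto x_k^{-1}ax_k$ on $M_d(R)$. It is monic of degree $D$ with constant term $\pm1$. By Lemma \ref{Lem: eigenvalues}, $P_k\in R^\circ[T]$ for large $k$. In the adelic case, this uses that a compact set projects into $\GL_d(\mathcal O_v)$ at almost every place $v$.

Let $(\beta_k)$, $(i_k)$ and $U$ be as in Definition \ref{Def: rigid}, and let $\ep>0$. By tightness there is a compact set $C$ such that, for large $k$, the set
\[
E_k=\{a:x_k^{-l}ax_k^l\in C\text{ for }0\leq l<D\}
\]
has $\beta_k$-measure at least $1-\ep$. Let $\Lambda\subset M_d(R)$ be a compact $R^\circ$-submodule containing $C$. Choose an open ideal $I\subset R^\circ$ so small that every matrix of determinant $1$ in $1+C^{-1}I\Lambda$ belongs to $U$.

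The ring $(R^\circ/I)[T]/(P_k)$ has $N=[R^\circ:I]^D$ elements, and $T$ is a unit in it. For large $k$, the integer $N!$ divides $i_k$. Then $T^{i_k}-1$ is congruent modulo $P_k$ to a polynomial of degree less than $D$ with coefficients in $I$. By the Cayley--Hamilton theorem,
\[
x_k^{-i_k}ax_k^{i_k}-a\in I\Lambda\qquad\text{for all }a\in E_k.
\]
Hence $a^{-1}x_k^{-i_k}ax_k^{i_k}\in U$ for all $a\in E_k$. As $\ep$ is arbitrary, \eqref{eqn: rigid} follows.
\end{proof}

\subsection{$p$-adic Lie groups}
Let $G$ be a $p$-adic Lie group of dimension $d$, and fix $U_0=\exp\fu$ as in (L1). If $x\in G$ and both $u$ and $x^{-1}ux$ lie in $U_0$, then
\begin{equation}\label{eqn: log}
\log(x^{-1}ux)=\Ad(x)^{-1}\log u.
\end{equation}
Indeed, this holds with $u$ replaced by $u^{p^m}$ for large $m$, and we may divide by $p^m$. The next lemma uses this to turn finitely many conditions on $b$ into an exact invariance.

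\begin{Lem}\label{Lem: normalise}
Let $x,b\in G$ and put $b_l=x^{-l}bx^l$. Suppose that the eigenvalues of $\Ad(x)$ are units and that $b_0,\dots,b_d\in U_0$. Then the closed subgroup $M$ generated by $b_0,\dots,b_{d-1}$ contains $b$ and is normalised by $x$.
\end{Lem}
\begin{proof}
If $d=0$, then $U_0$ is trivial and there is nothing to prove. Otherwise, put $\varphi=\Ad(x)^{-1}$ and $\fv=\bigcap_{l\in\zz}\varphi^l\fu$. This is a powerful Lie lattice with $\varphi\fv=\fv$. So $V=\exp\fv$ is a closed subgroup of $U_0$, on which $\varphi$ induces an automorphism.

By \eqref{eqn: log}, $\log b_l=\varphi^l\log b$ for $0\leq l\leq d$. The characteristic polynomial of $\varphi$ has integral coefficients and unit constant term. Hence every $\varphi^l\log b$, $l\in\zz$, lies in the $\zz_p$-span of $\log b_0,\dots,\log b_{d-1}$, and so in $\fu$. This shows that $b\in V$, and that $\varphi^l(b)=b_l$ for $0\leq l\leq d$.

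Let $M'\subset V$ be the closed subgroup generated by all the $\varphi^l(b)$. Its Frattini quotient is an $\mathbb F_p$-vector space of dimension at most $d$, spanned by the $\varphi$-orbit of one vector. It is therefore spanned by any $d$ consecutive vectors of that orbit. Consequently $M'$ is generated by $b_0,\dots,b_{d-1}$, and also by $b_1,\dots,b_d$. That is, $M=M'=x^{-1}Mx$.
\end{proof}

\begin{Lem}\label{Lem: index}
Let $C\subset G$ be compact and let $U$ be a compact open subgroup. There is an integer $N$ such that every pro-$p$ subgroup $M\subset G$ of rank at most $d$ which is generated by finitely many elements of $C$ has an open characteristic subgroup $M_0\subset U$ of index at most $N$.
\end{Lem}
\begin{proof}
By (L2), $M$ has a powerful open characteristic subgroup $P$ of bounded index. By Schreier's lemma, $P$ is generated by finitely many words of bounded length in the given generators and their inverses. These words lie in a compact set independent of $M$, and they are periodic. By Lemma \ref{Lem: periodic}, they lie in a finite union of compact open subgroups $K_1,\dots,K_s$, again independent of $M$.

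For each such word $u$, the index of $U\cap\overline{\langle u\rangle}$ in $\overline{\langle u\rangle}$ is a power of $p$ and is at most $\max_i[K_i:K_i\cap U]$. Hence $u^{p^m}\in U$ for some $m$ independent of $M$. By (L3), we may take $M_0=P^{p^m}$.
\end{proof}

We recall Szemer\'edi's theorem \cite{Szemeredi}: given $\delta>0$ and $L\geq1$, there is $W$ such that every subset of $\{0,\dots,W-1\}$ with at least $\delta W$ elements contains an arithmetic progression of $L$ distinct terms.

\begin{Prop}\label{Prop: Lie}
In a $p$-adic Lie group, every root sequence is rigid.
\end{Prop}
\begin{proof}
Let $(\beta_k)$, $(i_k)$ and $U$ be as in Definition \ref{Def: rigid}, and let $\ep>0$. We make four choices, none of which depends on $k$.
\begin{enumerate}
\item Choose a union $C$ of finitely many left cosets of $U_0$, say $q$ of them, which has mass at least $1-\ep$ for all the measures $x_k^{-l}\beta_kx_k^l$ with $0\leq l\leq n_k$.
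\item Choose $W$ as in Szemer\'edi's theorem, for $\delta=1/(2q)$ and $L=d+2$.
\item Choose a compact set $C'$ of mass at least $1-\ep/W$ for the same measures.
\item Choose $N$ as in Lemma \ref{Lem: index}, for the compact set $(C')^{-1}C'$ and the subgroup $U$.
\end{enumerate}
Take $k$ so large that $n_k\geq W$, that $W!\,N!$ divides $i_k$, and that the eigenvalues of $\Ad(x_k)$ are units. The last condition holds for large $k$ by Lemma \ref{Lem: eigenvalues}. Write $x=x_k$, and put $a_l=x^{-l}ax^l$ for $a\in G$.

By Markov's inequality and a union bound, the following holds for all $a$ outside a set of $\beta_k$-measure at most $3\ep$: at least half of $a_0,\dots,a_{W-1}$ lie in $C$, and all of them lie in $C'$. Fix such an $a$. Some left coset of $U_0$ contains $a_l$ for at least $W/(2q)$ indices $l<W$. Hence there are $l\geq0$ and $e\geq1$, with $l+(d+1)e<W$, such that
\[
a_l,\ a_{l+e},\ \dots,\ a_{l+(d+1)e}
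\]
lie in one left coset of $U_0$.

Put $b=a^{-1}a_e$. Then $b_{l+je}=a_{l+je}^{-1}a_{l+(j+1)e}$ lies in $U_0$ for $0\leq j\leq d$. Apply Lemma \ref{Lem: normalise} to $x^e$ and $b_l$, and conjugate the result back by $x^l$. We find that
\[
M=\overline{\langle b_0,b_e,\dots,b_{(d-1)e}\rangle}
\]
contains $b$ and is normalised by $x^e$. It is conjugate to a closed subgroup of $U_0$, so it is pro-$p$ of rank at most $d$. Its displayed generators lie in $(C')^{-1}C'$, because $de<W$. Lemma \ref{Lem: index} gives a characteristic subgroup $M_0\subset U$ of index at most $N$ in $M$.

Conjugation by $x^e$ sends $aM$ to $a_eM=abM=aM$ and normalises $M_0$. It therefore permutes the left cosets of $M_0$ in $aM$, of which there are at most $N$. Since $e\cdot N!$ divides $i_k$, we conclude that $x^{-i_k}ax^{i_k}\in aM_0\subset aU$. As $\ep$ is arbitrary, \eqref{eqn: rigid} follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}
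Let $G$ be a closed subgroup of $G_1\times\dots\times G_s$. Tightness is preserved by the projections, and every compact open subgroup of $G$ contains one of the form $G\cap(U_1\times\dots\times U_s)$. Hence a root sequence in $G$ is rigid as soon as its projections to all the $G_i$ are rigid.

If $\mu$ is infinitely divisible, let $n_k$ be the $k$-th prime, let $\nu_k$ be an $n_k$-th root of $\mu$, and let $(x_k)$ be a sequence of drifts. By Propositions \ref{Prop: complexes}, \ref{Prop: linear} and \ref{Prop: Lie}, the root sequence $(x_k,n_k)$ is rigid. Theorem \ref{Thm: criterion}, applied in $G$, gives the first assertion. Propositions \ref{Prop: linear} and \ref{Prop: Lie} place no condition on the $n_k$, so the second assertion follows in the same way.\qed

Taking $n_k=k!$ gives information on the translation.

\begin{Cor}\label{Cor: translation}
Let $G$ be a closed subgroup of a finite product of groups of types {\rm(a)} and {\rm(b)}, and let $\mu\in\calp(G)$ be infinitely divisible. Then $\mu$ is shift-embeddable with
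\[
g\in\bigcap_{n\geq1}\overline{\{x^n:x\in G\}}.
\]
In particular, $\mu$ is embeddable if this intersection is $\{1\}$.
\end{Cor}
\begin{proof}
By Theorem \ref{Thm: criterion}, we may take $g$ to be a limit point of $(x_k^{k!})$.
\end{proof}

\section{Positive characteristic}\label{Section: char p}

We now prove Theorem \ref{Thm: char p}. Corollary \ref{Cor: translation} is not enough here, since a non-trivial unipotent matrix can be a limit of $k!$-th powers. We use in addition that $x_k^{n_k}$ lies in the support of $\mu$.

Let $F$ be a local field of characteristic $p$.

\begin{Lem}\label{Lem: inner}
Let $A\subset M_d(F)$ be a unital subalgebra with centre $Z$. Suppose that the inner automorphisms of $A$ defined by the elements $u_k\in A^\times$ form a relatively compact subset of $\GL(A)$. Then $u_k=z_kw_k$, where $z_k\in Z^\times$ and $\{w_k\}$ is relatively compact in $A^\times$.
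\end{Lem}
\begin{proof}
An automorphism $\theta$ of $A$ is inner if and only if the determinant does not vanish identically on the linear space $\{u\in A:u\theta(a)=au\text{ for all }a\in A\}$. Since $F$ is infinite, this can be tested over an algebraic closure $\overline F$. Over $\overline F$, the inner automorphisms form the image of a homomorphism of algebraic groups, which is Zariski closed. Hence the group $\Inn(A)$ of inner automorphisms is closed in $\GL(A)$. By the open mapping theorem, it is isomorphic to $A^\times/Z^\times$ as a topological group. Compact subsets of this quotient lift to compact subsets of $A^\times$.
\end{proof}

\begin{Prop}\label{Prop: trivial shift}
Let $\mu\in\calp(\GL_d(F))$, and let $(x_k,n_k)$ be a root sequence in $\GL_d(F)$ with $(n_k)$ divisible. Suppose that $x_k^{n_k}\in\supp\mu$ for all $k$, and that $\{x_k^{-l}\mu x_k^l:k\geq1,\ 0\leq l\leq n_k\}$ is tight. Then $x_k^{n_k}\to1$.
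\end{Prop}
\begin{proof}
Fix a power $q\geq d$ of $p$. The $q$-th power of any $d\times d$ matrix is diagonalisable over $\overline F$. The roots of unity in a finite extension of $F$ inject into its residue field. We may therefore choose a multiple $c$ of $q$ such that $\zeta^c=1$ for every root of unity $\zeta$ in an extension of $F$ of degree at most $d!$. After discarding finitely many terms, we may assume that $c$ divides $n_k$ and, by Lemma \ref{Lem: eigenvalues}, that $x_k$ is periodic with unit eigenvalues.

Let $V$ be the linear span of $\supp\mu$, and let $A$ be the unital algebra generated by $V$. We first show that $u_k=x_k^c$ lies in $A$. If two eigenvalues of $x_k$ have the same $n_k$-th power, their ratio is a root of unity, so they have the same $c$-th power. The diagonalisable matrices $x_k^c$ and $x_k^{n_k}$ thus have equally many distinct eigenvalues. Comparing dimensions gives $F[x_k^c]=F[x_k^{n_k}]\subset A$.

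Next we show that the operators $\theta_k(a)=u_k^{-1}au_k$ are bounded on $V$. Otherwise, along a subsequence, there are scalars $\lambda_k\to0$ such that $\lambda_k\theta_k|_V$ converges to a non-zero linear map $\theta$. The open subset of $V$ on which $\theta\neq0$ meets $\supp\mu$, so it has positive measure. On this set $\theta_k(a)\to\infty$, which contradicts the tightness of $\{u_k^{-1}\mu u_k\}$.

The algebra $A$ is spanned by finitely many products of elements of $V$, so the $\theta_k$ are bounded on $A$. Their eigenvalues are units, so they form a relatively compact subset of $\GL(A)$. Write $u_k=z_kw_k$ as in Lemma \ref{Lem: inner}.

The matrices $u_k$ and $w_k$ commute. Hence the eigenvalues of $z_k=u_kw_k^{-1}$ are bounded away from $0$ and $\infty$. The matrices $z^q$ with $z\in Z$ commute and are diagonalisable, so they are diagonal in a single basis over a finite extension of $F$. It follows that $\{z_k^q\}$ is relatively compact in $\GL_d(F)$. The same is then true of the periodic elements $x_k^{cq}=z_k^qw_k^q$. Since $n_k/(cq)$ is a divisible sequence for large $k$, Lemma \ref{Lem: periodic} gives $x_k^{n_k}\to1$.
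\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: char p}]
Let $n_k=k!$, let $\nu_k\in\calp(G)$ be an $n_k$-th root of $\mu$, and let $(x_k)$ be a sequence of drifts. By Proposition \ref{Prop: linear} and Theorem \ref{Thm: criterion}, we have $\mu=g\mu_1$, where $(\mu_t)$ is a continuous convolution semigroup on $G$ and $g$ is a limit point of $y_k=x_k^{n_k}$.

Since $x_k\in\supp\nu_k$, we have $y_k\in\supp\mu$. By Lemma \ref{Lem: tight}, the measures $x_k^{-l}\mu x_k^l=y_k\beta_k(n_k,l)$ with $0\leq l\leq n_k$ form a tight set. If $R$ is a local field, Proposition \ref{Prop: trivial shift} gives $g=1$. If $R$ is an adele ring, the hypotheses of that proposition pass to the projection at each place, so every component of $g$ is $1$.
\end{proof}

\section{Measures with no embeddable translate}\label{Section: counter}

Rigidity fails when the drifts permute infinitely many independent coordinates in long cycles. We use this to prove Theorem \ref{Thm: counter}.

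\begin{Lem}\label{Lem: support}
If $(\mu_t)$ is a continuous convolution semigroup on a t.d.l.c.\ group, then $1\in\supp\mu_t$ for all $t$.
\end{Lem}
\begin{proof}
Write $\mu_0=\omega_H$, and let $V$ be a compact open subgroup normalised by $H$. For large $m$ we have $\mu_t(VH)\geq\mu_{t/m}(VH)^m>0$. As $\supp\mu_t$ is right $H$-invariant, it meets $V$. Since $V$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{Prop}\label{Prop: wreath}
Let $I$ be a non-empty countable set, and let $G$ be a t.d.l.c.\ group containing $L=(\zz/3\zz)^I$ as a compact subgroup. Let $\eta$ be the uniform measure on $\{0,1\}\subset\zz/3\zz$, and put $\mu=\eta^{\otimes I}$.
\begin{enumerate}
\item No measure $g\mu h$ with $g,h\in G$ is embeddable.
\item Suppose that $x\in G$ satisfies $x^n=1$ and acts on $L$ by a permutation of the coordinates whose cycles all have length $n$. Then $\mu$ has an $n$-th root in $\calp(G)$.
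\end{enumerate}
\end{Prop}
\begin{proof}
(1) Embeddability is invariant under conjugation, so it suffices to rule out $g\mu=\mu_1$. By Lemma \ref{Lem: support}, this identity forces $g\in L$ and $\supp\mu_{1/2}\subset\supp\mu_1\subset L$. Projecting to one coordinate, we get a measure on $\zz/3\zz$ whose convolution square is supported on exactly two points. But for a non-empty set $S\subset\zz/3\zz$, the set $S+S$ has one or three elements.

(2) Let $I_0\subset I$ contain one point of each cycle. Let $\lambda$ be the product measure on $L$ with factor $\eta$ at the coordinates in $I_0$ and the Dirac measure at $0$ elsewhere. Then
\[
(\lambda x)^n=\lambda\,(x\lambda x^{-1})\cdots(x^{n-1}\lambda x^{1-n})\,x^n=\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: counter}]
In $(\zz/3\zz)^{\qq/\zz}\rtimes\qq/\zz$, the discrete group $\qq/\zz$ acts on the compact factor by translating coordinates. Proposition \ref{Prop: wreath} applies with $I=\qq/\zz$ and $x=1/n$ for every $n$.

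Now let $G$ be Neretin's group of the $4$-regular tree $\mathcal T$. Cutting an edge identifies $\partial\mathcal T$ with $\Omega\sqcup\Omega'$, where $\Omega$ and $\Omega'$ are copies of $\{0,1,2\}^{\mathbb N}$. The elements of $G$ are the homeomorphisms of $\partial\mathcal T$ given, on the pieces of some finite partition into cylinders, by isomorphisms of rooted subtrees. The group $\Aut(\mathcal T)$ is an open subgroup of $G$.

For a finite word $w$, deleting the prefix identifies the cylinder $w\Omega$ with $\Omega$. Consider the family of disjoint cylinders
\[
I=\{\Omega'\}\cup\{w2\Omega:w\text{ is a finite, possibly empty, word in }0\text{ and }1\}.
\]
Let $\zz/3\zz$ act on each member of $I$ by addition to the first letter after the prefix. This embeds $L=(\zz/3\zz)^I$ as a compact subgroup of $\Aut(\mathcal T)$.

Given $n\geq1$, the boundary is the disjoint union of the $2n$ cylinders
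\[
P_i=1^{i-1}0\,\Omega,\quad Q_i=1^{i-1}2\,\Omega\quad(1\leq i<n),\qquad P_n=1^{n-1}\Omega,\quad Q_n=\Omega'.
\]
Let $x\in G$ send $P_i$ to $P_{i+1}$ and $Q_i$ to $Q_{i+1}$ by changing the prefix, with indices taken modulo $n$. Then $x^n=1$. The family $I$ consists of the $Q_i$ together with, inside each $P_i$, a copy of the family $\{w2\Omega\}$. So $x$ permutes the coordinates of $L$ in cycles of length $n$, and Proposition \ref{Prop: wreath} applies for every $n$.
\end{proof}

\begin{Rem}
The second assertion of Theorem \ref{Thm: main} fails in type (c), so some arithmetic condition on the $n_k$ is needed in Proposition \ref{Prop: complexes}. Fix an end of $\mathcal T$, label the three children of each vertex by $0,1,2$, and let $I$ be a horosphere. Rotating the children of the vertices in $I$ embeds $(\zz/3\zz)^I$ in $\Aut(\mathcal T)$. Below each vertex lying $k$ levels above $I$, read the first $k$ labels as an integer modulo $3^k$, least significant digit first, and add $1$. This defines an automorphism of $\mathcal T$ of order $3^k$ which permutes the coordinates in cycles of length $3^k$. Thus $\eta^{\otimes I}$ has a $3^k$-th root on $\Aut(\mathcal T)$ for every $k$, but has no embeddable translate.
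\end{Rem}

\end{document}
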